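\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[square,sort,comma,numbers]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Rotating photo-acoustic tomography by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In rotating photo-acoustic tomography, the light source moves together with the ultrasound detector, so that each detector position records part of a different wave. Bal and Kirkeby showed that such data determine the diffusion and absorption coefficients with Lipschitz stability when these are unknown only in a small ball. Their proof composes Fourier integral and pseudo-differential operators and analyzes a Douglis--Nirenberg system.

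This paper gives a short proof of their theorem. On a small ball, linear combinations of the light intensities of any one rotation approximate the affine functions. The same combinations of the ultrasound sources are then almost independent of the rotation, and the partial records can be glued into the record of a single wave. The errors are controlled by energy estimates, and no symbol or parametrix is computed. The constants are uniform over bounded sets of coefficients, and the unknown diffusion coefficient may be discontinuous.
\end{abstract}

\section{Introduction}
\label{intro}

Photo-acoustic tomography (PAT) images the optical properties of tissue by listening to the sound that a pulse of light produces in it. In a domain $\Omega$ with diffusion coefficient $D$ and absorption coefficient $\sigma$, an illumination $g$ creates a light intensity $u$ given by
\begin{equation}
 -\nabla\cdot D\nabla u+\sigma u=0 \quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega.
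 \label{diffusion}
\end{equation}
With the Gr\"uneisen coefficient normalized to one, the absorbed energy $H=\sigma u$ is the initial pressure of an acoustic wave, which is recorded on a surface enclosing $\Omega$. If the whole surface is available for each $g$, the inversion splits in two:
\begin{enumerate}
 \item $H$ is recovered from the acoustic record \cite{SU};
 \item $(D,\sigma)$ is recovered from $H$ for several illuminations \cite{BU,BR,KS}.
\end{enumerate}
If a small detector rotates with the light source, then $H$ changes from one detector position to the next, and the first step is lost. Bal and Moradifam \cite{BM} obtained stability for $\sigma$ in this situation, with $D$ constant and under a smallness condition. Bal and Kirkeby \cite{BK} treated both coefficients, assuming that they are unknown only in a small ball. They combine the microlocal description of time reversal in \cite{SU} with the pseudo-differential approach to internal data in \cite{KS}, and invert the resulting normal operator as an elliptic system of mixed order. We know of no other proof of their theorem.

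The proof below uses the small ball from the outset, to restore the two steps approximately. The perturbation of $H$ depends linearly on the background intensity, and to leading order it depends only on the value and gradient of that intensity at the center of the ball. These $d+1$ numbers can be made equal for all rotations by taking linear combinations of the data. Apart from basic elliptic theory, we then need two textbook facts on the wave equation, stated in Section \ref{SP}. No result of \cite{BK,BM,KS,SU} is used.

To our knowledge, this recombination of the data and the gluing that follows it are the only new ingredients. The subtracted diffusion equation, the summation of the data over the rotations, and the absorption of lower order terms by Poincar\'e's inequality come from \cite{BM,BK}. The other borrowed arguments are credited where they occur.

Section \ref{sec:main} describes the model and states the theorem. Section \ref{sec:proof} contains the proof, and Section \ref{sec:conclu} some comments on its scope.

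\section{Background and main results}
\label{sec:main}

Throughout, $d\in\{2,3\}$ and $\Omega\subset\Omega_M\subset\R^d$ are bounded domains with smooth boundaries. We put $\Gamma=\partial\Omega_M$ and $\Sigma=[0,T]\times\Gamma$. Functions on $\Omega$ are extended by zero when they serve as initial data.

\subsection{Sound propagation}
\label{SP}

The sound speed $c\in C^\infty(\R^d)$ is known and lies between two positive constants. Let $P=\partial_t^2-c^2\Delta$. For $f\in L^2(\Omega)$, let $v_f$ solve
\[
 Pv_f=0\quad\text{in }\R\times\R^d,\qquad v_f(0,\cdot)=f,\qquad \partial_tv_f(0,\cdot)=0,
\]
and set $\Lambda f=v_f|_\Sigma$. The wave $v_f$ is even in $t$ and travels at speed at most $\sup c$. The map $f\mapsto v_f$ is bounded from $L^2(\Omega)$ to $L^2((0,T)\times\R^d)$, and from $H^1_0(\Omega)$ to $H^1((0,T)\times\R^d)$. A \emph{ray} is a unit speed geodesic of $c^{-2}\mathrm{d}x^2$. We use the following two results.

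\medskip\noindent
\textbf{(P) Propagation of regularity} \cite[Theorem 26.1.4]{H}. Let $Pv=0$ in $\R\times\R^d$ and $x\in\R^d$. Suppose that for every ray $\gamma$ with $\gamma(0)=x$ there is $t\in\R$ such that $v$ is $H^1$ near $(t,\gamma(t))$. Then $v$ is $H^1$ near $(0,x)$.

\medskip\noindent
This is the statement that the $H^1$ wave front set of $v$ is a union of null bicharacteristics, projected to space-time.

\medskip\noindent
\textbf{(E) Energy estimate for the Dirichlet problem} \cite{LLT}, \cite[Theorem 24.1.1]{H}. Let $X$ be a bounded open set with smooth boundary, and $Q=(0,T)\times X$. If $W\in C([0,T];H^1(X))\cap C^1([0,T];L^2(X))$ has zero Cauchy data at $t=0$, then
\[
 \|W\|_{H^1(Q)}\le C\big(\|PW\|_{L^2(Q)}+\|W\|_{H^1((0,T)\times\partial X)}\big)
\]
whenever the right side is finite.

\subsection{Detector model}
\label{DM}

The $M$ detector positions $\Gamma_i$ cover $\Gamma$, and $\{\varphi_i\}$ is a smooth partition of unity on $\Gamma$ subordinate to them. Position $i$ records $\chi_i\Lambda f$, where $\chi_i(t,x)=\psi(t)\varphi_i(x)$ and $\psi$ is a smooth function equal to $1$ on $[t_0,T]$, with $t_0$ small. We assume that
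\begin{equation}
 \text{every ray with }\gamma(0)\in\Omega\text{ satisfies }\gamma(t)\notin\overline{\Omega}_M\text{ for some }|t|<T.
 \label{visible}
\end{equation}
This follows from the visibility hypothesis of \cite[Section 2.2]{BK}, which asks that one of the two halves of each ray make its last exit through $\Gamma$ within the recording time.

The coefficients are known near $\partial\Omega$, that is, outside a fixed compact set $K\subset\Omega$. The smallness required of $t_0$ is
\begin{equation}
 t_0\sup c<\dist(K,\Gamma).
 \label{t0}
\end{equation}

\subsection{Light propagation and boundary conditions}
\label{LP}

We fix a reference pair $\bar D,\bar\sigma\in C^\infty(\R^d)$ with $\bar D>0$, and with $\bar\sigma>0$ in $\Omega$ as in \cite[Section 3.1]{BK}. A second pair $(D,\sigma)$, equal to $(\bar D,\bar\sigma)$ outside $K$, is called \emph{$C_0$-admissible} if $D$ is measurable and
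\[
 C_0^{-1}\le D\le C_0,\qquad \|\sigma\|_{W^{1,\infty}(\Omega)}\le C_0,\qquad \sigma\ge C_0^{-1}\text{ on }K.
\]
The smooth pairs considered in \cite{BK} are $C_0$-admissible for some $C_0$. We write $\delta D=D-\bar D$ and $\delta\sigma=\sigma-\bar\sigma$.

Rotation $i$ uses illuminations $g_{i,1},\dots,g_{i,N}\in C^\infty(\partial\Omega)$. Let $u_{i,j}$ and $\bar u_{i,j}$ be the solutions of \eqref{diffusion} for the two pairs. The differences of the sources and of the data are
\[
 \delta H_{i,j}=\sigma u_{i,j}-\bar\sigma\bar u_{i,j},\qquad \delta V_{i,j}=\chi_i\Lambda\,\delta H_{i,j}.
\]
We call a family $(g_1,\dots,g_N)$ \emph{spanning on $K$} if its reference solutions $\bar u_j$ satisfy
\begin{equation}
 \operatorname{span}\big\{(\bar u_j(x),\nabla\bar u_j(x)):1\le j\le N\big\}=\R^{d+1}\qquad\text{for all }x\in K.
 \label{span}
\end{equation}

\subsection{Main results}
\label{MR}

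\begin{theorem}
\label{main}
\textup{(a)} There is a nonempty open set of families of $2d$ illuminations that are spanning on $K$.

\textup{(b)} Suppose that $(g_{i,j})_{j=1}^N$ is spanning on $K$ for each $1\le i\le M$, and let $C_0>0$. There are $\eps_0,C>0$ such that
\begin{equation}
 \|\delta D\|_{L^2(\Omega)}+\|\delta\sigma\|_{H^1(\Omega)}\le C\sum_{i=1}^M\sum_{j=1}^N\|\delta V_{i,j}\|_{H^1(\Sigma)}
 \label{estimate}
\end{equation}
for every $C_0$-admissible pair for which $\delta D$ and $\delta\sigma$ are supported in a ball $B_\eps\subset K$ of radius $\eps\le\eps_0$.

The constants depend only on $C_0$, $K$, the reference pair, the acoustic setting and the illuminations. The same constants serve for all illuminations sufficiently close to the given ones.
\end{theorem}

Openness and closeness refer to the uniform norm on $\partial\Omega$, and so also hold in any finer topology. Taking $N=2d$ gives Theorem 1 of \cite{BK}. Part (b) assumes no relation between the illuminations of different rotations.

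\section{Reduction to a rotation-independent source}
\label{sec:proof}

Choose an open set $\omega\supset K$ with $\overline\omega\subset\Omega$, so close to $K$ that \eqref{t0} holds with $\omega$ in place of $K$. Fix $\zeta\in C_0^\infty(\omega)$ equal to $1$ near $K$. Let $x_0$ be the center of $B_\eps$, let $\eps\le1$, and set
\[
 \E=\|\delta D\|_{L^2}+\|\delta\sigma\|_{H^1},\qquad p_0=1,\qquad p_k=(x-x_0)_k\quad(1\le k\le d).
\]
Norms are over $\Omega$ unless indicated. Constants $C$ are independent of $\eps$, of $x_0$ and of the admissible pair.

\subsection{Energy estimates for $\delta H_{i,j}$}

Let $L=-\nabla\cdot D\nabla+\sigma$ and $\bar L=-\nabla\cdot\bar D\nabla+\bar\sigma$. Both are isomorphisms $H^1_0(\Omega)\to H^{-1}(\Omega)$, with uniform bounds. For any $w\in C^\infty(\Omega)$, define two elements of $H^1_0(\Omega)$ by
\begin{equation}
 Zw=L^{-1}\big(\nabla\cdot\delta D\nabla w-\delta\sigma\,w\big),\qquad Fw=\delta\sigma\,w+\sigma Zw.
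 \label{ZF}
\end{equation}
Subtracting the equations for $u_{i,j}$ and $\bar u_{i,j}$ gives $u_{i,j}-\bar u_{i,j}=Z\bar u_{i,j}$. Hence
\begin{equation}
 \delta H_{i,j}=F\bar u_{i,j}.
 \label{dH}
\end{equation}
The map $F$ is linear and does not depend on the rotation. It sees $w$ only on $B_\eps$, and \eqref{ZF} gives at once
\begin{equation}
 \|Zw\|_{H^1}+\|Fw\|_{H^1}\le C\,\E\,\|w\|_{C^1(B_\eps)}.
 \label{upper}
\end{equation}
Since $w$ need not solve any equation, we may apply $F$ to the affine functions $p_k$. The resulting sources control the coefficients, and they are concentrated near $B_\eps$.

\begin{lemma}
\label{optical}
For $\eps$ small enough,
\begin{gather}
 \E\le C\sum_{k=0}^d\|Fp_k\|_{H^1},\label{lower}\\
 \|Fp_k\|_{L^2}+\|(1-\zeta)Fp_k\|_{H^1}\le C\eps^{1/2}\E\qquad(0\le k\le d).\label{small}
\end{gather}
\end{lemma}

\begin{proof}
Write $z_k=Zp_k$. Poincar\'e's inequality on $B_\eps$ gives $\|\delta\sigma\|_{L^2}\le C\eps\|\delta\sigma\|_{H^1}$.

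\emph{Proof of \eqref{lower}.} Since $Lz_0=-\delta\sigma$, we have $\|\sigma z_0\|_{H^1}\le C\eps\|\delta\sigma\|_{H^1}$. As $\delta\sigma=Fp_0-\sigma z_0$, it follows for small $\eps$ that
\[
 \|\delta\sigma\|_{H^1}\le2\|Fp_0\|_{H^1}.
\]
For $k\ge1$ we have $\partial_k\delta D=Lz_k+\delta\sigma\,p_k$. We test this as in the usual proof of Ne\v{c}as' inequality. Let $h\in H^2\cap H^1_0$ solve $\Delta h=\delta D$, so that $\|h\|_{H^2}\le C\|\delta D\|_{L^2}$. Then
\begin{align*}
 \|\delta D\|_{L^2}^2=\int\delta D\,\nabla\cdot(\zeta\nabla h)
 &=-\sum_{k=1}^d\langle Lz_k+\delta\sigma\,p_k,\zeta\partial_kh\rangle\\
 &\le C\|\delta D\|_{L^2}\sum_{k=1}^d\big(\|z_k\|_{H^1(\omega)}+\|\delta\sigma\|_{L^2}\big).
\end{align*}
On $\omega$ the function $\sigma$ is Lipschitz and bounded below, and $z_k=\sigma^{-1}(Fp_k-\delta\sigma\,p_k)$. Thus $\|z_k\|_{H^1(\omega)}\le C(\|Fp_k\|_{H^1}+\|\delta\sigma\|_{H^1})$, and \eqref{lower} follows.

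\emph{Proof of \eqref{small}.} We first bound $\|z_k\|_{L^2}$ by duality. By \eqref{ZF},
\[
 \bar Lz_k=\nabla\cdot\delta D\nabla(p_k+z_k)-\delta\sigma\,(p_k+z_k).
\]
The functions $\delta D\nabla(p_k+z_k)$ and $\delta\sigma\,(p_k+z_k)$ are supported in $B_\eps$. Their $L^2$ norms are at most $C\E$, by \eqref{upper} and the boundedness of $\delta D$ and $\delta\sigma$. Let now $h\in H^2\cap H^1_0$ solve $\bar Lh=z_k$. H\"older's inequality and the embedding $H^2\subset W^{1,4}$ give
\[
 \|z_k\|_{L^2}^2=\langle\bar Lz_k,h\rangle\le C\E\|h\|_{H^1(B_\eps)}\le C\E|B_\eps|^{1/4}\|h\|_{H^2}\le C\eps^{1/2}\E\|z_k\|_{L^2}.
\]
So $\|z_k\|_{L^2}\le C\eps^{1/2}\E$, which bounds the first term in \eqref{small}. For the second, put $\eta=1-\zeta$. Since $Lz_k=0$ near $\supp\eta$, testing with $\eta^2z_k$ gives Caccioppoli's identity
\[
 \int D|\nabla(\eta z_k)|^2+\sigma\eta^2z_k^2=\int D|\nabla\eta|^2z_k^2.
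\]
Hence $\|\eta z_k\|_{H^1}\le C\|z_k\|_{L^2}$, and it remains to note that $\eta Fp_k=\sigma\eta z_k$.
\end{proof}

\subsection{Gluing the waves}

The next lemma says that partial records of nearby sources are almost as good as a full record of one source.

\begin{lemma}
\label{acoustic}
If $f,f_1,\dots,f_M\in H^1_0(\Omega)$ and $\supp f\subset\supp\zeta$, then
\[
 \|f\|_{H^1}\le C\Big(\Big\|\sum_{i=1}^M\chi_i\Lambda f_i\Big\|_{H^1(\Sigma)}+\sum_{i=1}^M\|f_i-f\|_{H^1}+\|f\|_{L^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $B$ be a ball containing all points within distance $T\sup c+1$ of $\Omega_M$. Put $X=B\setminus\overline\Omega_M$ and $Q=(0,T)\times X$. We first show that
\begin{equation}
 \|f\|_{H^1}\le C\big(\|v_f\|_{H^1(Q)}+\|f\|_{L^2}\big).
 \label{obs}
\end{equation}
This is a standard argument in control theory \cite{RT,BLR}; see \cite{DEZ} for observability of data with localized support. The functions $f\in L^2$ with $\supp f\subset\supp\zeta$ and $v_f\in H^1(Q)$ form a Banach space $Y$, normed by the bracket in \eqref{obs}. Let $f\in Y$. Being even in $t$, the wave $v_f$ is $H^1$ on $\{0<|t|<T\}\times X$. By \eqref{visible} and (P), it is $H^1$ near $\{0\}\times\supp\zeta$, and it vanishes near the other points of $\{t=0\}$. So $v_f$ is $H^1$ on a slab around $t=0$. It therefore has finite energy at some time, hence at all times, and $f\in H^1$. The closed graph theorem, applied to the inclusion $Y\subset H^1$, gives \eqref{obs}.

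Now extend each $\varphi_i$ smoothly to $\R^d$, and define on $Q$
\[
 W=v_f+\sum_{i=1}^M\chi_i\,v_{f_i-f}.
\]
All the sources vanish in $X$, so $W$ has zero Cauchy data. Also $W=0$ on $\partial B$. On $\Sigma$ we have $\sum_i\chi_i=\psi$, and $(1-\psi)v_f=0$ there because $v_f$ does not reach $\Gamma$ by time $t_0$. Therefore
\[
 W|_\Sigma=\sum_{i=1}^M\chi_i\Lambda f_i,\qquad PW=\sum_{i=1}^M[P,\chi_i]\,v_{f_i-f}.
\]
The commutators are first order differential operators, so that
\[
 \|PW\|_{L^2(Q)}+\|W-v_f\|_{H^1(Q)}\le C\sum_{i=1}^M\|f_i-f\|_{H^1}.
\]
We may assume $W|_\Sigma\in H^1(\Sigma)$, as otherwise there is nothing to prove. Then (E) bounds $\|v_f\|_{H^1(Q)}$ by the first two terms in the lemma, and \eqref{obs} finishes the proof.
\end{proof}

\subsection{Choice of illuminations}

As in \cite{BU,BK}, we take traces of the complex geometric optics solutions of \cite{SyU}. We include H\"ahner's short construction of them \cite{Ha}, which works in both dimensions.

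\begin{proof}[Proof of Theorem \ref{main}\textup{(a)}]
Let $\overline\Omega\subset(-R,R)^d$, and let $q\in C_0^\infty((-R,R)^d)$ equal $\bar D^{-1/2}\Delta\bar D^{1/2}+\bar\sigma/\bar D$ near $\overline\Omega$. Let $\theta$ be one of the two vectors $e_1+\mathrm{i}e_2$ and $-e_1+\mathrm{i}e_d$, and let $s>0$. Since $\theta\cdot\theta=0$, the function $u_\theta=\bar D^{-1/2}\mathrm{e}^{s\theta\cdot x}(1+r)$ solves $\bar Lu_\theta=0$ near $\overline\Omega$ provided that
\begin{equation}
 (\Delta+2s\theta\cdot\nabla)r=q(1+r).
 \label{cgo}
\end{equation}
Expand functions on the cube in the orthogonal basis $\mathrm{e}^{\mathrm{i}\xi\cdot x}$, $\xi\in\frac\pi R(\mathbb{Z}^d+\frac12e_1)$. The operator on the left of \eqref{cgo} is diagonal in this basis. Its eigenvalues have imaginary part $\pm2s\xi_1$, hence modulus at least $\pi s/R$. So its inverse has norm $O(1/s)$ on the space $H^3$ defined by this basis. That space contains $q$, and multiplication by $q$ is bounded on it. For large $s$, a Neumann series thus solves \eqref{cgo} with $\|r\|_{C^1(\overline\Omega)}\le C\|r\|_{H^3}=O(1/s)$, and $r$ is smooth by elliptic regularity. Consequently
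\[
 \bar D^{1/2}\mathrm{e}^{-s\theta\cdot x}\big(u_\theta,\,s^{-1}\nabla u_\theta\big)\longrightarrow(1,\theta)\qquad\text{uniformly on }\overline\Omega\text{ as }s\to\infty.
\]
The two limits and their conjugates span $\mathbb{C}^{d+1}$, because their real and imaginary parts are $(1,e_1)$, $(0,e_2)$, $(1,-e_1)$ and $(0,e_d)$. For large $s$, the two vectors $(u_\theta,\nabla u_\theta)$ and their conjugates therefore span $\mathbb{C}^{d+1}$ at every point of $\overline\Omega$. So the four real solutions $\operatorname{Re}u_\theta$, $\operatorname{Im}u_\theta$ satisfy \eqref{span}. Take their boundary values, and add two arbitrary illuminations if $d=3$.

Finally, the maximum principle and interior estimates give
\begin{equation}
 \|\bar u\|_{C^2(K)}\le C\|g\|_{L^\infty(\partial\Omega)}
 \label{cont}
\end{equation}
for the reference solution with boundary value $g$. Since $K$ is compact, \eqref{span} is an open condition.
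\end{proof}

\subsection{Stability and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
By \eqref{span}, for each rotation $i$ and each $0\le k\le d$ there is a combination
\[
 w_{i,k}=\sum_{j=1}^N\lambda_{i,k,j}\,\bar u_{i,j}
\]
with the same value and gradient as $p_k$ at $x_0$. Explicitly, let $J$ be the matrix with columns $(\bar u_{i,j},\nabla\bar u_{i,j})(x_0)$, and take for $\lambda_{i,k,j}$ the entries of $J^T(JJ^T)^{-1}$. These are bounded uniformly in $x_0\in K$, and Taylor's formula gives
\begin{equation}
 |\lambda_{i,k,j}|\le C,\qquad \|w_{i,k}-p_k\|_{C^1(B_\eps)}\le C\eps.
 \label{taylor}
\end{equation}
The illuminations enter the constants only through \eqref{taylor}. By \eqref{cont}, these bounds persist for nearby illuminations.

Fix $k$, and apply Lemma \ref{acoustic} with $f=\zeta Fp_k$ and $f_i=Fw_{i,k}$. By \eqref{dH} and linearity,
\[
 \chi_i\Lambda f_i=\sum_{j=1}^N\lambda_{i,k,j}\,\delta V_{i,j}.
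\]
Moreover $f_i-f=F(w_{i,k}-p_k)+(1-\zeta)Fp_k$, so \eqref{upper}, \eqref{taylor} and \eqref{small} give
\[
 \|f_i-f\|_{H^1}+\|f\|_{L^2}\le C\eps^{1/2}\E.
\]
Lemma \ref{acoustic} and one more use of \eqref{small} yield
\[
 \|Fp_k\|_{H^1}\le\|f\|_{H^1}+C\eps^{1/2}\E\le C\sum_{i,j}\|\delta V_{i,j}\|_{H^1(\Sigma)}+C\eps^{1/2}\E.
\]
Summing over $k$ and using \eqref{lower}, we obtain
\[
 \E\le C\sum_{i,j}\|\delta V_{i,j}\|_{H^1(\Sigma)}+C\eps^{1/2}\E.
\]
For $\eps_0$ small enough, the last term is at most $\E/2$, and \eqref{estimate} follows. In particular, equal data imply equal coefficients.
\end{proof}

\section{Remarks and Conclusions}
\label{sec:conclu}

Theorem \ref{main} applies to all the illuminations allowed in \cite{BK}. The condition there is that the fields $\bar u_n\nabla\bar u_m-\bar u_m\nabla\bar u_n$ span $\R^d$ at each point, and this implies \eqref{span}. Indeed, suppose that $\alpha\bar u_j+\beta\cdot\nabla\bar u_j=0$ at $x$ for all $j$. Then $\beta$ is orthogonal to all these fields, so $\beta=0$. The values $\bar u_j(x)$ do not all vanish, so $\alpha=0$.

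On an actual gantry, $\Omega$ is a ball and $g_{i,j}=g_j\circ R_i$ for rotations $R_i$ and fixed patterns $g_j$. Fix $x_0\in\Omega$ and take $N=d+1$. For each $i$, the determinant of the vectors $(\bar u_{i,j},\nabla\bar u_{i,j})(x_0)$ is a continuous polynomial in $(g_1,\dots,g_{d+1})$, and it is not identically zero by Theorem \ref{main}(a). The product of these $M$ polynomials is nonzero on an open dense set. So a generic choice of $d+1$ patterns gives \eqref{estimate}, with $K$ a small closed ball around $x_0$.

The unknown coefficients enter only through energy estimates, which is why $D$ may be merely bounded and $\sigma$ merely Lipschitz. Smoothness is used for the reference pair and for the sound speed. The one microlocal fact, (P), is applied to a single free wave and involves neither the rotations nor the optical coefficients. The small support, on the other hand, is essential to the method: it is what makes the sources of different rotations comparable. We make no claim for perturbations of large support.

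\end{document}
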